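\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Rul}{Rul}
\DeclareMathOperator{\Ngt}{Ngt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On rational surfaces of fixed degree in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

A basic question about a class of projective varieties is how many parameters its members depend on. For plane curves the answer is classical. Integral curves of degree $d$ and geometric genus $g$ form a family of dimension $3d+g-1$, \cite{Za}, which is irreducible, \cite{Ha}. In particular rational curves depend on $3d-1$ parameters, and the general one has only nodes.

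Much less is known for surfaces in $\PP^3$. Families of nodal surfaces have been studied at length, see \cite{CG} and its references, but nodes do not affect the plurigenera. A rational surface of degree $d\geqslant4$ must have multiple curves or irrational singular points, and no general formula gives the number of conditions that these impose. Rational quartics were investigated by Noether, \cite{No}, and singular quartics are now classified, \cite{Ur}, \cite{IN}. In degrees five and six there are results on particular classes, such as normal quintics, \cite{Ya}, and surfaces with ordinary triple points, \cite{EPS}. As far as we know, the dimension of the family of all rational surfaces of degree $d$ has not been determined for any $d\geqslant5$. By comparison, the largest components of the Noether--Lefschetz locus have been known since \cite{Gr} and \cite{Vo}.

In this paper we compute this dimension for every $d\geqslant4$. Among the integral surfaces in $|\cO_{\PP^3}(d)|$, consider the constructible subsets
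\[
\Mon_d\subset\Rat_d\subset\Rul_d\subset\Ngt_d .
\]
The last three consist of the surfaces whose desingularization is respectively rational, birationally ruled, and not of general type. No restriction is placed on the singularities. The first consists of the \emph{monoids}, the surfaces with a point of multiplicity $d-1$, see \cite{JLP}. They are rational, by projection from that point.

\begin{theorem}\label{thm1}
For every $d\geqslant4$,
\[
\dim\Rat_d=\dim\Rul_d=(d+1)^2+2 .
\]
Each of these two loci has exactly one irreducible component of this dimension, and its general element is a monoid.
\end{theorem}

Surfaces thus behave quite differently from curves. Plane curves with a point of multiplicity $d-1$ depend on only $2d+2$ parameters, whereas the largest family of rational surfaces is obtained by concentrating all the singularities at one point.

From degree seven on, the answer is unchanged if we allow every surface that is not of general type.

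\begin{theorem}\label{thm2}
For every $d\geqslant7$, the locus $\Ngt_d$ has dimension $(d+1)^2+2$, that is, codimension $\binom{d+1}{3}-3$ in $|\cO_{\PP^3}(d)|$. It has exactly one irreducible component of this dimension, and its general element is a monoid.

If $4\leqslant d\leqslant6$, then $\dim\Ngt_d>(d+1)^2+2$.
\end{theorem}

The proofs use no classification of singularities. We view a surface as the image of a smooth surface $Y$ under a three-dimensional linear system, and count base points and choices of a basis. For plane Cremona transformations a count of this kind is carried out in \cite{BCM}, where Noether's equations bound the number of base points. Here the base points are usually in special position, and two parameters for each of them is far too many. We therefore restrict to a curve $C$ of the system. The multiple base points are determined by $C$, and the simple ones form a divisor in a prescribed linear series on $C$, see Proposition \ref{count}. The resulting bound is estimated by playing the adjoint systems of $C$ on $Y$ against the fact that $C$ has a plane model of degree $d$.

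We do not determine the second largest component of $\Rat_d$. It would also be interesting to know whether monoids form the largest family of rational hypersurfaces of large degree in $\PP^n$ for $n\geqslant4$.

\section{Notation, definitions and known results}

All varieties are complex. Throughout, $d\geqslant4$ and
\[
D=(d+1)^2+2=d^2+2d+3 .
\]
For curves we refer to \cite{ACGH}, and for the classification of surfaces to \cite{BHPV}. We use Clifford's theorem in the form $h^0(M)\leqslant\frac12\deg M+1$, for a line bundle $M$ with $0\leqslant\deg M\leqslant2g-2$ on a curve of genus $g$.

\begin{example}\label{monoid}
A monoid with vertex $[0:0:0:1]$ has equation $x_3f_{d-1}=f_d$, where $f_i\in\C[x_0,x_1,x_2]$ is homogeneous of degree $i$. This equation has $(d+1)^2$ coefficients, and for general $f_i$ the vertex is the only singular point. Hence $\Mon_d$ is irreducible of dimension $(d+1)^2-1+3=D$.
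\end{example}

\begin{definition}\label{setup}
Let $X\subset\PP^3$ be an integral surface of degree $d$. We denote by $f\colon S\to X$ the minimal resolution of its normalization, and set $H=f^*\cO(1)$ and $\chi=\chi(\cO_S)$. Thus $H$ is nef, $H^2=d$, and $H\cdot E\geqslant1$ for every $(-1)$-curve $E\subset S$.

For a general plane $\Pi$, the curve $C=f^*\Pi$ is smooth and irreducible, and $\psi=f|_C\colon C\to\Pi$ is birational onto a curve of degree $d$. We write $H_C=H|_C$, and call the subsystem of $|H_C|$ defining $\psi$ \emph{the net of $C$}. If $g$ is the genus of $C$, we set
\[
\delta=\binom{d-1}{2}-g\geqslant0,\qquad G=2g-2=d(d-3)-2\delta=d+K_S\cdot H .
\]
\end{definition}

\begin{remark}\label{families}
From now on $V$ is an irreducible locally closed set of integral surfaces of degree $d$, and $X$ is a very general member of $V$. The resolutions and contractions performed on $(X,\Pi)$ can be performed on the geometric generic fibre. They therefore extend to smooth families over an irreducible variety $T$ with a dominant \'etale map $T\to V\times(\PP^3)^\vee$. Since irregularity and plurigenera are deformation invariant, this shows by noetherian induction that the loci in the introduction are constructible. We always shrink $T$ so that the finitely many intersection numbers and dimensions of cohomology groups that we use are constant.

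The \emph{number of moduli} of a smooth family $(Y_t)_{t\in T}$ is the codimension in $T$ of $\{t: Y_t\cong Y_{t_0}\}$, for very general $t_0$. This set is a countable union of constructible sets. By Kuranishi's theorem, the number of moduli is at most $h^1(T_{Y_{t_0}})$.
\end{remark}

The lemmas of this section are versions of classical arguments, and we prove them in the form needed later. The first is the infinitesimal bound behind \cite{Za} and \cite{AC}.

\begin{lemma}\label{zariski}
Let $P$ be a smooth projective variety of dimension $n+1$. Let $\varphi_t\colon Z_t\to P$ be a family of morphisms from smooth connected projective $n$-folds, each birational onto its image. Then the images depend on at most $h^0(K_{Z_t}-\varphi_t^*K_P)$ parameters, where $t$ is general.
\end{lemma}

\begin{proof}
We may assume that the base is smooth and that its map to the Hilbert scheme of $P$ is unramified. Lift a tangent vector $v$ at $t$ locally to the total space, and take the wedge product of its image in $\varphi_t^*T_P$ with $\bigwedge^n d\varphi_t$. The result does not depend on the lift. It is a global section of $K_{Z_t}-\varphi_t^*K_P$, linear in $v$. If it vanishes, the first order deformation of the reduced hypersurface $\varphi_t(Z_t)$ vanishes on a dense open set, hence everywhere, and so $v=0$.
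\end{proof}

\begin{corollary}\label{crude}
One has $\dim V\leqslant\chi+4g+6d-4$.
\end{corollary}

\begin{proof}
By Kawamata--Viehweg vanishing and Riemann--Roch, the right hand side is $h^0(K_S+4H)$.
\end{proof}

\begin{lemma}\label{nets}
If $g\geqslant3$, then $h^0(\psi^*T_{\PP^2})-8\leqslant\delta$. Hence on a fixed curve $C$ the nets defining a birational plane model of degree $d$ depend on at most $\delta$ parameters.
\end{lemma}

\begin{proof}
By the Euler sequence and Serre duality,
\[
\omega:=h^0(\psi^*T_{\PP^2})-8=3(h^0(H_C)-3)+c,
\]
where $c$ is the corank of the multiplication map $H^0(K_C-H_C)^{\oplus3}\to H^0(K_C)$ given by the net. If $H_C$ is non special, then $\omega=3d-6-2g$, and $\delta-\omega=g+(d-2)(d-7)/2\geqslant g-3\geqslant0$.

Suppose that $H_C$ is special. Let $I$ be the saturated homogeneous ideal of the conductor scheme of $\psi(C)$, which has length $\delta$. Then $H^0(K_C)=I_{d-3}$ and $H^0(K_C-H_C)=I_{d-4}\neq0$. Let $J\subset\C[u,v]$ be the image of $I$ modulo a general linear form $\ell$, so that $J_k=I_k/\ell I_{k-1}$. Put $h_k=k+1-\dim J_k$ for $k\geqslant-1$. Then $\sum h_k=\delta$ and $J_{d-4}\neq0$.

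If $J_k\neq0$, then $\dim(uJ_k+vJ_k)\geqslant\dim J_k+1$, and so $h_{k+1}\leqslant h_k$. It follows that $h_{d-3}\leqslant h_{d-4}\leqslant h_{d-5}$; when $J_{d-5}=0$ the second inequality holds because $h_{d-5}=d-4$. Furthermore
\begin{gather*}
h^0(H_C)=d+1-\dim J_{d-3}=3+h_{d-3},\\
c=\dim J_{d-3}/(uJ_{d-4}+vJ_{d-4})\leqslant h_{d-4}-h_{d-3}.
\end{gather*}
Therefore $\omega\leqslant h_{d-4}+2h_{d-3}\leqslant\delta$.
\end{proof}

The next lemma is proved by Castelnuovo's method, cf.\ \cite[III.2]{ACGH}. For related results on pencils on singular plane curves, see \cite{CK}.

\begin{lemma}\label{genus}
Let $\pi\colon C\to B$ be a morphism of degree $e\leqslant d$ onto a smooth curve of genus $q$. Then
\[
\delta+eq\geqslant\binom{d-e}{2},\qquad\text{equivalently}\qquad G-2e(q-1)\leqslant(e-1)(2d-e).
\]
\end{lemma}

\begin{proof}
The case $e=d$ is trivial, so let $k=d-1-e\geqslant0$. The pairs of points lying in a fibre of $\pi$ form a curve. Hence a general divisor $\Gamma$ of the net consists of $d$ points with distinct images under both $\psi$ and $\pi$. Let $M$ be a general line bundle of degree $q+k$ on $B$. Then $h^0(M)=k+1$, and any $k+1$ points of $\pi(\Gamma)$ impose independent conditions on $|M|$.

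By multiplying a section of $M$ with $i$ linear forms, we obtain a section of $iH_C+\pi^*M$ that is nonzero at a given point of $\Gamma$ and vanishes at any prescribed $\min(d-1,i+k)$ others. So $\Gamma$ imposes at least $\min(d,i+k+1)$ conditions on this system. Summing over $1\leqslant i\leqslant j$, for large $j$, gives
\[
jd+e(q+k)+1-g=h^0(jH_C+\pi^*M)\geqslant k+1+jd-\binom e2 .
\]
Thus $g\leqslant eq+(e-1)(d-1-e/2)$, which is the claim.
\end{proof}

We also need a consequence of the Noether--Fano method. The numbers $\tau$ and $\beta$ in its proof are essentially the level and the keel of \cite{Sc}.

\begin{lemma}\label{noether}
Let $Y$ be a smooth birationally ruled surface of irregularity $q$, and let $L$ be a nef divisor with $y=-K_Y\cdot L>0$. At least one of the following holds.
\begin{itemize}
\item[(a)] $q=0$ and $y^2\leqslant9L^2$, with equality only if $L$ is a pull-back under a birational morphism $Y\to\PP^2$.
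\item[(b)] There is a fibration $Y\to B$ with general fibre $F\cong\PP^1$ such that $a=L\cdot F$ satisfies
\[
y>4(1-q)a,\qquad L^2\geqslant a\bigl(y-2(1-q)a\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\geqslant0$ be maximal such that $L+tK_Y$ is nef. The $K_Y$-negative extremal rays are spanned by curves of anticanonical degree at most three. So, by the cone theorem, $L+tK_Y$ vanishes on one of them. If this ray is spanned by a $(-1)$-curve, contract it, push $L$ forward and repeat. The value of $t$ does not decrease.

We end with a morphism $\sigma\colon Y\to Y_0$, a divisor $L_0$ and a value $\tau$ of $t$. Either $Y_0=\PP^2$ and $L_0+\tau K_{Y_0}\equiv0$, or $Y_0$ is a $\PP^1$-bundle and $L_0+\tau K_{Y_0}\equiv\beta F$ with $\beta\geqslant0$. Moreover $L=\sigma^*L_0-\sum a_iE_i$, where the $E_i$ are the total exceptional divisors and $0\leqslant a_i\leqslant\tau$. Hence
\[
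y=-K_{Y_0}\cdot L_0-\sum a_i,\qquad
L^2-\tau y=L_0\cdot(L_0+\tau K_{Y_0})+\sum a_i(\tau-a_i).
\]

If $Y_0=\PP^2$, then $y\leqslant9\tau$ and $L^2\geqslant\tau y\geqslant y^2/9$. Equality forces all $a_i=0$, so (a) holds.

Otherwise $a=2\tau$, $y\leqslant8(1-q)\tau+2\beta$ and $L^2\geqslant\tau y+2\tau\beta$. Eliminating $\beta$ gives the second inequality of (b). If the first one fails, then $q=0$ and $y\leqslant8\tau$. In that case $L^2\geqslant\tau y\geqslant y^2/8$, and (a) holds.
\end{proof}

Finally, let $Y$ be a minimal surface of Kodaira dimension one, with $\chi=\chi(\cO_Y)\geqslant0$. Let $p\colon Y\to B$ be its elliptic fibration, $F$ a general fibre, $b$ the genus of $B$, and $r_1F_1,\dots,r_nF_n$ the multiple fibres. Kodaira's formula, \cite[V.12]{BHPV}, reads
\begin{equation}\label{kodaira}
K_Y=p^*(K_B+\cL)+\sum(r_j-1)F_j\equiv\lambda F,\qquad \deg\cL=\chi,
\end{equation}
where $\lambda>0$ and $\chi+2b-2+n/2\leqslant\lambda\leqslant\chi+2b-2+n$.

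\begin{lemma}\label{ellmoduli}
A family of such surfaces has at most $10\chi+3b-2+n$ moduli.
\end{lemma}

\begin{proof}
The Jacobian fibration is given by Weierstrass coefficients $g_2\in H^0(4\cL)$ and $g_3\in H^0(6\cL)$, not both zero. Mark on $B$ the zeros of the nonzero coefficients and the images of the multiple fibres. There are at most $10\chi+n$ marked points, and $2b-2+10\chi+n\geqslant\lambda>0$. So the marked curve has at most $3b-3+10\chi+n$ moduli. Up to finitely many choices it determines $\cL$, and it determines $(g_2,g_3)$ up to two scalars, one of which is absorbed by $\Aut(\cL)$.

Given the Jacobian $J$ and the marked points, the projective surface $Y$ corresponds to a torsion class in the Weil--Ch\^atelet group. This class comes from one of the finite groups $H^1(U,J[m])$, where $U\subset B$ is the complement of the marked points and of the discriminant, cf.\ \cite[Chapter I]{FM}. So only countably many $Y$ occur.
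\end{proof}

\section{Families of surfaces of fixed degree}

We keep the notation of Definition \ref{setup} and Remark \ref{families}.

\begin{definition}\label{defN}
Let $\rho\colon S\to Y$ be a birational morphism onto a smooth surface. Write it as the blow-up of points $p_i$, possibly infinitely near, with total exceptional divisors $E_i$. Set $\varphi=\rho|_C$ and $m_i=H\cdot E_i$. Then $m_i$ is the multiplicity of $\varphi(C)$ at $p_i$, and $m_i\geqslant1$ because $E_i$ contains a $(-1)$-curve. The \emph{divisor of simple base points} is
\[
N=\sum_{m_i=1}E_i|_C .
\]
We denote by $\mu$ the number of moduli of the surfaces $Y$, as $X$ varies in $V$, minus $\dim\Aut(Y)$.
\end{definition}

\begin{lemma}\label{recover}
The curve $\varphi(C)\subset Y$, the net of $C$ and the divisor $N$ determine the map $Y\dashrightarrow\PP^3$ and the plane $\Pi$, up to $\PGL(4)$. The first two of these data determine the linear equivalence class of $N$.
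\end{lemma}

\begin{proof}
Since $C\subset S$ is smooth, the $p_i$ with $m_i\geqslant2$ are exactly the singular points of $\varphi(C)$, including the infinitely near ones. Blowing them up gives a surface $Y'\supset C$ that depends only on $\varphi(C)\subset Y$. The remaining $p_i$ lie on the successive strict transforms of the smooth curve $C\subset Y'$. Hence $S$ is determined by $N$, and $\cO_{Y'}(C)|_C\sim H_C+N$. Finally, $f^*H^0(\cO_{\PP^3}(1))$ is the inverse image of the net under the restriction map $H^0(\cO_S(C))\to H^0(H_C)$.
\end{proof}

\begin{proposition}\label{count}
If $g\geqslant3$, then
\begin{equation}\label{eq:count}
\dim V\leqslant\mu+h^0(K_C-\varphi^*K_Y)+\dim|N|+\delta+12 .
\end{equation}
If $h^0(K_C-\varphi^*K_Y)\leqslant3$, then $\dim V\leqslant\mu+15$.
\end{proposition}

\begin{proof}
Fix a very general $Y$. By the definition of $\mu$, there is an irreducible family $W$ of pairs $(t,\iota)$, with $t\in T$ and $\iota\colon Y_t\to Y$ an isomorphism, such that $\dim W\geqslant\dim V+3-\mu$. Such a pair is determined, up to finitely many choices, by the induced map $Y\dashrightarrow\PP^3$ and the plane $\Pi$.

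We count these by Lemma \ref{recover}. The curve $\varphi(C)$ depends on at most $h^0(K_C-\varphi^*K_Y)$ parameters, by Lemma \ref{zariski}. For a fixed curve, the net depends on at most $\delta$ parameters, by Lemma \ref{nets}. Then $N$ moves in a fixed linear system, and $\PGL(4)$ contributes $15$. This gives \eqref{eq:count}.

By adjunction, $K_C-\varphi^*K_Y\sim H_C+\sum_iE_i|_C$. If this system has at most three sections, its moving part is the net and its fixed part contains $N$. So the curve determines the net, and it determines $N$ up to finitely many choices. Hence $\dim W\leqslant3+15$.
\end{proof}

For a general monoid and $Y=\PP^2$, the right hand side of \eqref{eq:count} is $-8+\frac{d(d+3)}2+\bigl(\binom{d+1}2-1\bigr)+0+12=D$. So the bound is attained.

We first apply it to ruled surfaces. Until the end of the proof of Theorem \ref{thm1}, we assume that
\begin{equation}\label{hyp}
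V\subset\Rul_d\quad\text{and}\quad\dim V\geqslant D,
\end{equation}
and we denote by $q$ the irregularity of $S$.

\begin{lemma}\label{largeg}
One has $4g\geqslant(d-2)^2+2$ and $g\geqslant3$.
\end{lemma}

\begin{proof}
The first inequality follows from Corollary \ref{crude}, since $\chi=1-q\leqslant1$. It implies the second unless $(d,g)=(4,2)$. In that case $\psi(C)$ has exactly one singular point, so $X$ is singular along a line. Such quartics depend on at most $21+4=25<27$ parameters.
\end{proof}

\begin{definition}\label{reduction}
Starting from $S$, contract successively $(-1)$-curves that have intersection number one with the image of $C$, for as long as possible. Let $\rho\colon S\to Y$ be the result. The curve $C$ remains smooth, and we regard it as a nef curve on $Y$, with $C^2=d+\deg N$. Every $(-1)$-curve $E\subset Y$ satisfies $C\cdot E\geqslant2$: the value zero is excluded because $m_i\geqslant1$ in Definition \ref{defN}. Writing $K=K_Y$, set
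\[
L_j=C+jK,\qquad y_j=-K\cdot L_j,\qquad j=0,1,2 .
\]
By adjunction $C^2=G+y_0$, and therefore
\begin{equation}\label{ident}
2y_1=y_0+y_2,\quad L_1^2=G-y_1,\quad L_2^2+2y_2=G-y_0\leqslant2G-d .
\end{equation}
\end{definition}

\begin{remark}\label{nef}
A $K$-negative extremal ray of $Y$ is spanned by a $(-1)$-curve, by the fibre of a $\PP^1$-bundle structure, or by a line in $Y=\PP^2$. Since $g\geqslant3$, the divisor $L_1$ is non negative on each of them, so it is nef. Likewise $L_2$ is nef, unless $Y=\PP^2$ or $Y$ is a $\PP^1$-bundle with $C\cdot F\leqslant3$.

Suppose that case (b) of Lemma \ref{noether} holds for $L_j$, and put $e=C\cdot F$, so that $a=e-2j$. Using \eqref{ident}, we obtain for $j=1$ and $j=2$ respectively
\begin{gather}
y_1\leqslant\frac{G-2e(q-1)}{e-1}+2(q-1)(4-e),\label{b1}\\
(e-2)y_2\leqslant2G-d-2(q-1)(e-4)^2 .\label{b2}
\end{gather}
\end{remark}

\begin{lemma}\label{master}
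Let $\theta=2y_1+h^0(K|_C)+h^0(K|_C+H_C)$. Then
\begin{equation}\label{eq:master}
0\leqslant\dim V-D\leqslant\theta-6(d-3)-\delta-10q,
\end{equation}
and
\begin{equation}\label{theta}
\theta\leqslant
\begin{cases}
2y_1&\text{if }y_0>d,\\
2y_1+\frac{d-y_0}2+1=y_2+\frac{d+y_0}2+1&\text{if }0<y_0\leqslant d,\\
y_2+\frac d2+2&\text{if }y_0\leqslant0 .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
As $Y$ is birationally ruled, $h^2(T_Y)=0$. Hence
\begin{equation}\label{mu}
\mu\leqslant h^1(T_Y)-h^0(T_Y)=10(1-q)-2K^2 .
\end{equation}
We have $K_C-K|_C\sim C|_C\sim H_C+N$. Riemann--Roch on $C$ gives
\[
h^0(C|_C)=g-1+y_0+h^0(K|_C),\qquad \dim|N|=g-2+y_0-d+h^0(K|_C+H_C).
\]
Substituting in \eqref{eq:count} yields \eqref{eq:master}. The bundles $K|_C$ and $K|_C+H_C$ have degrees $-y_0$ and $d-y_0$, both at most $G$. So \eqref{theta} follows from Clifford's theorem.
\end{proof}

The next two lemmas treat rational surfaces. The monoids appear as the equality case of the first.

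\begin{lemma}\label{y1}
If $q=0$, then $y_1\leqslant3(d-3)$. If equality holds, $X$ is a monoid.
\end{lemma}

\begin{proof}
Assume $y_1\geqslant3(d-3)$ and apply Lemma \ref{noether} to $L_1$.

In case (b) we have $y_1>4(e-2)$ and $G=L_1^2+y_1>2e(e-2)$. Since $G\leqslant d(d-3)$, this gives $e\leqslant d-1$. By \eqref{b1} and Lemma \ref{genus}, $y_1\leqslant2d+e-8$. Hence $e=d-1$ and $y_1=3(d-3)$, contradicting $y_1>4(e-2)$.

So case (a) holds, and
\[
9d(d-3)\leqslant y_1(y_1+9)\leqslant9G\leqslant9d(d-3).
\]
Thus $y_1=3(d-3)$ and $L_1$ is a pull-back from $\PP^2$. But $L_1$ is positive on every $(-1)$-curve, so $Y=\PP^2$, and $C$ is a smooth plane curve of degree $d$. Such a curve has a unique $g^2_d$, \cite[p.~56]{ACGH}. Hence $H_C=\cO_C(1)$, and $N\in|\cO_C(d-1)|$ is cut out by a form $f_{d-1}$. If $f_d$ is the equation of $C$, then by Lemma \ref{recover} the surface $X$ is, in suitable coordinates, the image of $[x_0f_{d-1}:x_1f_{d-1}:x_2f_{d-1}:f_d]$. This is the monoid $x_3f_{d-1}=f_d$.
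\end{proof}

\begin{lemma}\label{y0}
If $q=0$, then $y_0>d$.
\end{lemma}

\begin{proof}
If $K^2\geqslant8$, then $-K$ is big, so $y_0>0$ and $C^2>G$. The Hodge index theorem and Lemma \ref{largeg} give
\[
y_0^2\geqslant8C^2\geqslant\max\{8d,\ 4(d-2)^2-8\}>d^2 .
\]
We may therefore assume $K^2\leqslant7$, so that $L_2$ is nef. Suppose $y_0\leqslant d$. By \eqref{eq:master},
\begin{equation}\label{absurd}
\theta-\delta\geqslant6d-18 .
\end{equation}
We distinguish three cases.

\emph{Case 1: $d\leqslant6$ and $y_0>0$.} From $L_2^2\geqslant0$ we get $y_2\leqslant(G-y_0)/2$. So $\theta\leqslant(G+d)/2+1\leqslant(d^2-2d+2)/2$. This contradicts \eqref{absurd} for $d=4,5,6$.

\emph{Case 2: $d=4$ and $y_0\leqslant0$.} Here $g=3$ and $C^2=4+y_0\geqslant4$, so $y_0=0$ and $Y=S$. Then $y_2\leqslant2$ and $\theta\leqslant y_2+4$. By \eqref{absurd} we get $y_2=2$, that is $K^2=-1$, and equality must hold in \eqref{eq:master} and in \eqref{mu}. So the surfaces $S$ fill an open subset of their Kuranishi space, which is smooth. A general deformation of a rational surface with $K^2=-1$ is the blow-up of ten general points of $\PP^2$, and it has no anticanonical curve. On the other hand $X$ is a normal quartic, because $\delta=0$. Hence $K_X\sim0$, and $-K_S$ is effective on the minimal resolution. This is a contradiction.

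\emph{Case 3: $d\geqslant7$, or $d\in\{5,6\}$ and $y_0\leqslant0$.} By \eqref{theta}, $\theta\leqslant y_2+d+1$. So
\begin{equation}\label{y2big}
y_2\geqslant5d-19+\delta>0,
\end{equation}
and Lemma \ref{noether} applies to $L_2$. Note that $L_2^2+2y_2\leqslant2d^2-7d$, by \eqref{ident}. Case (a) would give
\[
(5d-10)^2\leqslant(y_2+9)^2\leqslant18d^2-63d+81,
\]
which is false for $d\geqslant5$. So (b) holds, with $e\geqslant4$. Then $2e(e-4)<L_2^2+2y_2\leqslant2d^2-7d$, whence $e\leqslant d$. Now \eqref{b2} and Lemma \ref{genus} yield
\[
y_2\leqslant4d-18+\frac{3d-4}{e-2}.
\]
Comparing with \eqref{y2big}, we find $e=4$, $y_2\leqslant11d/2-20$ and $\delta\leqslant d/2-1$. Since $\delta\geqslant\binom{d-4}2$ by Lemma \ref{genus}, we have $d\leqslant6$, and so $y_0\leqslant0$. If $d=5$, then $y_2\leqslant7$ and $\theta\leqslant23/2$. If $d=6$, then $y_2\leqslant13$, $\delta\geqslant1$ and $\theta-\delta\leqslant17$. Both contradict \eqref{absurd}.
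\end{proof}

It remains to exclude irrational ruled surfaces.

\begin{lemma}\label{irrational}
One has $q=0$.
\end{lemma}

\begin{proof}
Suppose $q\geqslant1$. Let $p\colon Y\to B$ be the unique ruling, $F$ its general fibre, $e=C\cdot F$ and $\pi=p|_C$. Let $R=G-2e(q-1)$ be the degree of the ramification divisor of $\pi$. Since $-K\cdot F=2$, a reducible fibre contains $(-1)$-curves of total multiplicity at least two. Hence $p$ is a $\PP^1$-bundle if $e\leqslant3$.

\emph{Case 1: $e=1$.} The fibres map to lines, and $B\cong C$ maps birationally onto a curve of degree $d$ in the Pl\"ucker quadric. If this curve spans at least a $\PP^3$, Castelnuovo's bound gives $4g\leqslant(d-2)^2$, against Lemma \ref{largeg}. Otherwise it spans a plane contained in the quadric, and $X$ is a cone. Cones depend on $d(d+3)/2+3<D$ parameters.

\emph{Case 2: $e=2$.} Write $C\equiv-K_{Y/B}+\beta F$. As $K_{Y/B}^2=0$, we have $C^2=4\beta$ and $R=2\beta$. Lemma \ref{genus} gives $R\leqslant2d-2$, so $\deg N\leqslant3d-4$.

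Let $\xi$ be a line bundle on $Y$ of degree one on $F$, and put $M=\xi|_C$. Since $\xi-C$ has degree $-1$ on $F$, we have $p_*\xi=\pi_*M$. So $Y=\PP(\pi_*M)$, and the embedding of $C$ is given by $\pi^*\pi_*M\to M$. By adjunction,
\[
2M\sim H_C+N-K_C\pmod{\pi^*\Pic(B)} .
\]
The group $\Pic(C)/\pi^*\Pic(B)$ has finite $2$-torsion, and $C$ has finitely many involutions. Therefore the abstract curve $C$, its net and $N$ determine the pair $(Y,C)$ up to finitely many choices.

By Lemma \ref{zariski}, plane curves of degree $d$ and genus $g$ depend on at most $3d+g-1$ parameters. Their stabilizers in $\PGL(3)$ are finite, so $C$ with its net has at most $3d+g-9$ moduli. Lemma \ref{recover} now gives
\[
\dim V+3\leqslant(3d+g-9)+(3d-4)+15 .
\]
Hence $\dim V\leqslant(d^2+9d)/2<D$.

\emph{Case 3: $e\geqslant3$.} We have $R\leqslant(e-1)(2d-3)$, and $R\leqslant(e-1)(2d-4)$ if $e\geqslant4$. For $e\leqslant d$ this follows from Lemma \ref{genus}, and for $e>d$ from $R\leqslant G\leqslant d(d-3)$. Either $y_1\leqslant0$ or \eqref{b1} holds. In both cases
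\[
y_1\leqslant2d-5+2q .
\]

If $y_0>0$, then $\theta\leqslant2y_1+(d+1)/2$, and the right hand side of \eqref{eq:master} is at most $(17-3d)/2-6q<0$.

So $y_0\leqslant0$, and \eqref{eq:master} and \eqref{theta} give
\begin{equation}\label{irr}
y_2\geqslant\frac{11d}2-20+10q>0 .
\end{equation}
If $e=3$, then $K^2=8(1-q)$, so $y_2=y_1-K^2\leqslant2d-13+10q$. If $e\geqslant4$, then $L_2$ is nef, and \eqref{b2} gives $(e-2)y_2\leqslant2R-d+4e(q-1)$. Thus
\[
y_2\leqslant4d-8+\frac{3d-8}{e-2}+8(q-1)\leqslant\frac{11d}2-20+8q .
\]
Both estimates contradict \eqref{irr}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $V$ satisfy \eqref{hyp}. By Lemmas \ref{irrational} and \ref{y0}, $q=0$ and $y_0>d$. Lemma \ref{master} then gives $2y_1\geqslant6(d-3)$, so $X$ is a monoid by Lemma \ref{y1}. Hence $V$ lies in the closure of $\Mon_d$. By Example \ref{monoid}, $\Mon_d\subset\Rat_d$ is irreducible of dimension $D$, and the theorem follows.
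\end{proof}

We now drop assumption \eqref{hyp} and turn to surfaces of Kodaira dimension zero or one. The following family accounts for the threshold in Theorem \ref{thm2}.

\begin{example}\label{cubics}
Let $d\geqslant5$. The forms of degree $d$ vanishing to order $d-3$ along a given line form a vector space of dimension $\sum_{i=0}^3(i+1)(d-i+1)=10d-10$. The general one defines an integral surface whose singular locus is that line. The planes through the line cut out cubic curves on it, so it is not of general type. Letting the line vary, we obtain a family of dimension $10d-7$ in $\Ngt_d$. For $d=5,6,7$ this number is $43,53,63$, while $D=38,51,66$.
\end{example}

In the rest of the paper $d\geqslant7$, the surface $S$ has Kodaira dimension zero or one, and $\rho\colon S\to Y$ is the map to its minimal model. We set $k=K_Y\cdot\varphi(C)\geqslant0$.

\begin{lemma}\label{nonneg}
One has $\dim V-D\leqslant\mu-k-\delta-11d/2+10$.
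\end{lemma}

\begin{proof}
Let $s=\sum m_i$. Then $G=d+k+s$, so $g\geqslant3$. The bundle $K_C-\varphi^*K_Y$ has degree $d+s\leqslant G$, and $\deg N\leqslant s$. By \eqref{eq:count} and Clifford's theorem,
\[
\dim V\leqslant\mu+\frac{d+s}2+1+\frac s2+\delta+12 .
\]
Substitute $s=d^2-4d-2\delta-k$.
\end{proof}

In Kodaira dimension one we use the notation of \eqref{kodaira}. We let $e$ be the degree of $\pi=p\circ\varphi\colon C\to B$. A general fibre of $p$ maps birationally onto a curve of degree $e$ in $\PP^3$, so $e\geqslant3$. The largest values of $\chi$ need a separate argument.

\begin{lemma}\label{extremal}
If $S$ has Kodaira dimension one and $\chi\geqslant d-2$, then $\dim V<D$.
\end{lemma}

\begin{proof}
By \eqref{kodaira} and the inclusion $f_*\omega_S\subset\omega_X$, we have
\[
H^0(K_B+\cL)\subset H^0(K_S)\subset H^0(\cO_{\PP^3}(d-4)).
\]
Let $\Gamma\subset C$ be cut out by a general line. As in Lemma \ref{genus}, $\pi(\Gamma)$ consists of $d$ distinct points. Since $\deg\cL>0$, the restriction of $H^0(K_B+\cL)$ to $\Gamma$ has rank $d-h^0(\pi(\Gamma)-\cL)$. This rank is at most $d-3$, the dimension of the space of binary forms of degree $d-4$. So $\pi(\Gamma)-\cL$, which has degree $d-\chi\leqslant2$, has at least three sections. Hence $B=\PP^1$, $\chi=d-2$, and the rank is exactly $d-3$.

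Let $t$ be a coordinate on $B$. The space $H^0(K_B+\cL)=H^0(\cO_{\PP^1}(d-4))$ gives forms $A_0,\dots,A_{d-4}$ of degree $d-4$ with $A_i=t^iA_0$ on $X$. By the rank computation, they embed a general line as a rational normal curve in $\PP^{d-4}$. This curve shares $d$ points with the curve $[1:t:\dots:t^{d-4}]$. A rational normal curve in $\PP^r$ is determined by $r+3$ of its points, so the two curves coincide. Therefore $A_{i-1}A_{i+1}=A_i^2$ on the whole of $\PP^3$.

Write $A_1/A_0=Q/P$ in lowest terms. Then $A_{d-4}=A_0(Q/P)^{d-4}$, so $P^{d-4}$ divides $A_0$, and $P$ and $Q$ are linear. Thus $\pi$ is the projection of $\psi(C)$ from a point $o\in\Pi$, at which $\psi(C)$ has multiplicity $d-e\geqslant0$.

The canonical series of $C$ is cut out by adjoint curves of degree $d-3$, and these have multiplicity at least $d-e-1$ at $o$. An adjoint through a general fibre $Z$ of $\pi$ meets the corresponding line through $o$ in at least $d-1$ points, counted with multiplicity, so it contains that line. Imposing $d-4$ general fibres leaves a residual line. By \eqref{kodaira},
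\[
h^0(K_C-\varphi^*K_Y)\leqslant h^0(K_C-(d-4)Z)\leqslant3 .
\]
Proposition \ref{count} and Lemma \ref{ellmoduli} give $\dim V\leqslant\mu+15\leqslant10d-7+n$.

Finally, by Lemma \ref{genus},
\[
e\Bigl(d-4+\frac n2\Bigr)\leqslant k\leqslant G-d\leqslant(e-1)(2d-e)-2e-d .
\]
Hence $n\leqslant2(e-3)(d-e)/e\leqslant(d-3)^2/6$. It follows that
\[
D-\dim V\geqslant\frac{5d^2-42d+51}6,
\]
which is positive for $d\geqslant7$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Smooth quartics depend on $34>27$ parameters, and Example \ref{cubics} settles $d=5,6$. Let $d\geqslant7$. By Theorem \ref{thm1}, it is enough to show that $\dim V<D$ when $S$ has Kodaira dimension zero or one.

In Kodaira dimension zero, $Y$ is a K3, Enriques, abelian or bielliptic surface, so $\mu\leqslant h^1(T_Y)\leqslant20$. Lemma \ref{nonneg} gives $\dim V-D\leqslant30-11d/2<0$.

In Kodaira dimension one, $k=e\lambda$. If $e\geqslant10$, Lemma \ref{ellmoduli} gives $\mu\leqslant10\lambda+18\leqslant k+18$, and so $\dim V-D\leqslant28-11d/2<0$.

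Let $3\leqslant e\leqslant9$. By Lemma \ref{extremal} we may assume $\chi\leqslant d-3$. Then
\begin{align*}
\mu-k&\leqslant10\chi+3b-2+n-e\Bigl(\chi+2b-2+\frac n2\Bigr)\\
&\leqslant(10-e)(\chi-2)+18-(2e-3)b\\
&\leqslant(10-e)(d-5)+18-eb .
\end{align*}
By Lemma \ref{nonneg},
\[
\dim V-D\leqslant(10-e)(d-5)+28-\frac{11d}2-(\delta+eb).
\]
Using Lemma \ref{genus} for $e=3,4$, the right hand side is at most
\[
\begin{cases}
\frac{3d}2-7-\binom{d-3}2&\text{if }e=3,\\[2pt]
\frac d2-2-\binom{d-4}2&\text{if }e=4,\\[2pt]
3-\frac d2&\text{if }5\leqslant e\leqslant9 .
\end{cases}
\]
All three numbers are negative for $d\geqslant7$.
\end{proof}

\end{document}
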